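\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Vanishing estimates at a quantized source]{Vanishing estimates for Liouville equation with quantized singularities: a counterexample and short proofs of corrected statements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The main theorem of Wei and Zhang's \emph{Estimates for Liouville equation with quantized singularities} asserts that the gradient of a coefficient function vanishes, at an explicit rate, at a non-simple blowup point of strength $4\pi N$. This theorem cannot be proved as stated: we give an explicit counterexample for every $N\ge 1$. One term is missing, and we prove the estimate with that term restored and with a smaller error. The proof is a single Pohozaev identity, tested against powers of the complex variable. The same identity gives their Laplacian estimate for $N\ge 2$ in a stronger form. Their Hessian estimate for $N=1$ and their approximation theorem fail on the same example, and we prove corrected versions of both.
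\end{abstract}

\maketitle

\section{Introduction}

This article concerns bubbling solutions of
\begin{equation}\label{eq-t}
\Delta \tilde u_k+\tilde h_k e^{\tilde u_k}=4\pi N\boldsymbol{\delta}_0\quad \mbox{in}\quad B_{\tau}\subset \mathbb R^2=\mathbb C,
\end{equation}
where $N$ is a positive integer and $\boldsymbol{\delta}_p$ is the Dirac mass at $p$. The setting is that of Wei--Zhang \cite{wz-adv}. With constants independent of $k$, we assume that $\tilde h_k(0)=1$ and
\begin{equation}\label{as-1}
\|\tilde h_k\|_{C^3(\bar B_{\tau})}\le C,\quad \tilde h_k\ge \frac 1C,\quad \int_{B_{\tau}}\tilde h_ke^{\tilde u_k}\le C,\quad \operatorname*{osc}_{\partial B_{\tau}}\tilde u_k\le C,
\end{equation}
and that blowup occurs only at the origin:
\begin{equation}\label{as-2}
\max_K\tilde u_k\le C(K)\quad \mbox{for each compact } K\subset \bar B_{\tau}\setminus\{0\}.
\end{equation}
Let $\phi_k$ be the harmonic function in $B_\tau$ with $\phi_k(0)=0$ such that $\tilde u_k-\phi_k$ is constant on $\partial B_{\tau}$. Put
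$$u_k=\tilde u_k-2N\log |x|-\phi_k,\qquad h_k=\tilde h_ke^{\phi_k}.$$
Then $\Delta u_k+|x|^{2N}h_ke^{u_k}=0$ in $B_\tau$, and $u_k$ is constant on $\partial B_\tau$. We study non-simple blowup, that is,
\begin{equation}\label{as-3}
\max_{x\in B_{\tau}}\big(u_k(x)+2(N+1)\log |x|\big)\to \infty .
\end{equation}

Kuo--Lin \cite{kuo-lin} and Bartolucci--Tarantello \cite{bt-jde} showed that, along a subsequence, $u_k$ then has $N+1$ peaks $p_0^k,\dots,p_N^k$ which approach the vertices of a shrinking regular polygon centered at $0$. We always work with such a subsequence and write
$$\delta_k=|p_0^k|,\qquad e_k=p_0^k/\delta_k,\qquad \mu_k=u_k(p_0^k)+2(N+1)\log \delta_k .$$
Thus $\delta_k\to 0$ and $\mu_k\to\infty$. By a global solution we mean a solution of $\Delta U+|x|^{2N}e^U=0$ in $\mathbb R^2$ with $\int_{\mathbb R^2}|x|^{2N}e^U<\infty$.

Theorems 1.1, 1.2 and 1.3 of \cite{wz-adv} make the following assertions. The first is the main one.

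\medskip

\noindent (I) $|\nabla \log h_k(0)|=O(\delta_k)+O(\delta_k^{-1}\mu_ke^{-\mu_k})$.

\smallskip

\noindent (II) If $N\ge 2$, then $\Delta \log h_k(0)=O(\delta_k)+O(\delta_k^{-2}\mu_ke^{-\mu_k})$. If $N=1$, this bound holds for $\partial_{e_ke_k}\log h_k(0)$ and $\partial_{e_ke_k^{\perp}}\log h_k(0)$, where $e_k^\perp=ie_k$.

\smallskip

\noindent (III) If $\delta_k=O(e^{-\mu_k/4})$, then $|u_k-U_k|\le C$ in $B_\tau$ for some global solutions $U_k$.

\medskip

Our aim was a simpler proof of (I). No proof exists, because (I) is false.

\begin{thm}\label{thm-ex}
Let $N\ge 1$ and $0<b<1/\tau$. There are solutions satisfying \eqref{eq-t}--\eqref{as-3}, with $\tilde h_k\equiv 1$, such that $\delta_k\asymp e^{-\mu_k/4}$ and
$$\nabla \log h_k(0)\to (-2Nb,0),\qquad \partial_{e_ke_k}\log h_k(0)\to -2Nb^2 .$$
Moreover $\sup_{B_\tau}|u_k-U_k|\to\infty$ for every sequence of global solutions $U_k$. Hence {\rm (I)} and {\rm (III)} fail for every $N$, and {\rm (II)} fails for $N=1$.
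\end{thm}

The next theorem supplies the term that is missing from (I).

\begin{thm}\label{thm-1}
Under \eqref{eq-t}--\eqref{as-3},
\begin{equation}\label{first}
\nabla \log h_k(0)+\frac{N}{2(N+1)}\nabla u_k(0)=O(\delta_k).
\end{equation}
In particular a sequence satisfies {\rm (I)} if and only if $|\nabla u_k(0)|$ obeys the bound in {\rm (I)}.
\end{thm}

For $N\ge 2$ assertion (II) is true, and its second error term can be dropped.

\begin{thm}\label{thm-2}
Assume \eqref{eq-t}--\eqref{as-3} and let $L_k=\log h_k$. If $N\ge 2$, then
$$\Delta L_k(0)=O(\delta_k).$$
If $N=1$, then at the origin
\begin{align*}
\partial_{e_ke_k}L_k+\tfrac 12\big((\partial_{e_k}L_k)^2-(\partial_{e_k^{\perp}}L_k)^2\big)&=O(\delta_k+e^{-\mu_k/2}),\\
\partial_{e_ke_k^{\perp}}L_k+\partial_{e_k}L_k\,\partial_{e_k^{\perp}}L_k&=O(\delta_k+e^{-\mu_k/2}).
\end{align*}
\end{thm}

Since $e^{-\mu_k/2}\le \delta_k+\delta_k^{-2}e^{-\mu_k}$, the errors for $N=1$ are no larger than those in (II). Our last result says exactly when (III) holds.

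\begin{thm}\label{thm-3}
Assume \eqref{eq-t}--\eqref{as-3} and $\delta_k=O(e^{-\mu_k/4})$. There are global solutions $U_k$ with $|u_k-U_k|\le C$ in $B_\tau$ if and only if
$$\delta_k|\nabla \log h_k(0)|=O(e^{-\mu_k/2}).$$
In particular such $U_k$ exist whenever $\delta_k=O(e^{-\mu_k/2})$.
\end{thm}

\begin{rem}
The proof of {\rm (I)} in \cite[Section 4]{wz-adv} compares Pohozaev identities for the rescaled solution and for a global solution $V_k$. The sum used there for $\nabla V_k$ runs over $l=1,\dots,N$ and so omits the bubble $l=0$. For $N=1$ the argument ends by comparing two coefficients, found to be $-1$ and $0$. The omitted bubble adds $-1$ to the second, and the comparison then gives no information.
\end{rem}

\begin{rem}
The same example contradicts the limit $\nabla \log h_k(0)\to 0$ in \cite[Theorem 1.1]{wz-plms} and the vanishing of the Hessian in \cite[Theorem 1.1]{dwz-high}, the mass bound in those papers being understood as in \eqref{as-1}. The proof in \cite{wz-jems} that $\Delta \log h_k(0)\to 0$ relies on {\rm (I)}. For $N\ge 2$, Theorem \ref{thm-2} proves this limit independently and with a rate. For $N=1$ it was observed in \cite{dwz-sharp} that the statement in \cite{wz-jems} needs a further hypothesis.
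\end{rem}

\begin{rem}
In \cite{wz-adv} condition \eqref{as-2} is written for the open disk, although decay up to $\partial B_\tau$ is used. The example satisfies both versions, and Theorem \ref{thm-2} for $N\ge 2$ holds under either. Indeed, one may restrict to $B_{\tau/2}$, on whose boundary the oscillation is bounded by Green's formula. This changes $\log h_k$ by a harmonic function and $\delta_k$ by a bounded factor.
\end{rem}

The ideas are as follows. Non-simple blowup survives a conformal change of variable fixing $0$, while $\nabla \log h_k(0)$ does not. The example is therefore just a global solution transplanted by $x\mapsto x/(1-bx)$, written by means of Liouville's classical formula. For the positive results we rescale by $\delta_k$ and test one Pohozaev identity against $y,1,y^{-1},\dots,y^{-N}$. The weight $|y|^{2N}$ makes the negative powers admissible. The first two test functions give Theorem \ref{thm-1}, and the last one isolates $\Delta \log h_k(0)$. No refined expansion of the bubbles, linearized equation or matrix inversion is needed.

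The closest earlier work is by D'Aprile--Wei--Zhang \cite[Propositions 2.1 and 2.2]{dwz-second}; see also \cite[Section 7]{dwz-high}. For $N=1$ on the unit disk they derive, in real notation, the identities belonging to the test functions $1$ and $y^{-1}$. The gradient of the solution at the origin already appears there. They point out that their method does not reach the Hessian when $N\ge 2$. What we add is the use of all the powers up to $y^{-N}$ and the resulting recursion. Symmetrizing the Green kernel in the Pohozaev identity is a known device, used for Liouville equations by Ohtsuka--Suzuki \cite{os}.

Section two collects the known facts we use and a decay estimate. Section three contains the example. In section four we derive the recursion and prove Theorem \ref{thm-1}. Theorem \ref{thm-3} is proved in section five and Theorem \ref{thm-2} in section six. The case $N\ge 2$ of Theorem \ref{thm-2} uses only sections two and four.

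\medskip
{\bf Notation:} We put $n=N+1$, $\omega=e^{2\pi i/n}$ and $D=\partial_1-i\partial_2$, so that $Dy=2$ and $D\log|y|=1/y$. The disk of center $p$ and radius $r$ is $B(p,r)$, and $B_r=B(0,r)$. All constants are independent of $k$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. In the proofs $k$ is large and is usually omitted.

\section{Preliminary Discussions}

The hypotheses are invariant under rotations, so we may assume $p_0^k=\delta$. Set $R=\tau/\delta$, $Q_l=p_l^k/\delta$ and
$$v(y)=u(\delta y)+2n\log \delta,\qquad F(y)=|y|^{2N}h(\delta y)e^{v(y)}.$$
Then $-\Delta v=F$ in $B_R$, $v$ is constant on $\partial B_R$, $Q_0=1$ and $v(1)=\mu$. Since $|\phi_k|\le C$, we have $h\asymp 1$ in $B_\tau$, and $\log h$ is bounded in $C^3(\bar B_{\tau/2})$. Fix $r=1/(4n)$ and let $\mathcal B_l=B(\omega^l,r)$.

We use four published results. The first is the qualitative description on which the definition of $\delta_k$ and $\mu_k$ rests. It contains no rates.

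\medskip

\noindent{\bf (A)} \cite{bt-cmp,bt-jde,kuo-lin} \emph{The point $Q_l$ maximizes $v$ on $\mathcal B_l$, and $Q_l\to\omega^l$. Away from the points $\omega^l$, $v\to-\infty$ locally uniformly in $\mathbb C$. Moreover $F\,dy\rightharpoonup 8\pi\sum_{l=0}^N\boldsymbol{\delta}_{\omega^l}$ locally in $\mathbb C$, and $\int_{B_R}F\to 8\pi n$.}

\smallskip

\noindent{\bf (B)} \cite{bm} \emph{If $-\Delta w_k=V_ke^{w_k}$ in a fixed bounded planar domain, with $V_k\asymp 1$ and $\int V_ke^{w_k}\le \pi$, then $w_k$ is locally uniformly bounded above.}

\smallskip

\noindent{\bf (C)} \cite{li} \emph{Let $-\Delta w_k=V_ke^{w_k}$ in a fixed closed disk, with $V_k\asymp 1$, $|\nabla V_k|\le C$, and with $w_k$ of bounded oscillation on the boundary. Suppose that the center is the only blowup point and that $V_ke^{w_k}\,dy$ converges to a multiple of the Dirac mass there. If $\lambda_k=w_k(q_k)=\max w_k$, then in the whole disk}
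$$w_k(y)=\lambda_k-2\log\big(1+e^{\lambda_k}|y-q_k|^2\big)+O(1).$$

\noindent{\bf (D)} \cite{pt} \emph{The global solutions are the functions}
$$U(x)=\log\frac{8n^2\lambda}{(\lambda+|x^n-\xi|^2)^2},\qquad \lambda>0,\quad \xi\in\mathbb C.$$
\emph{In particular each of them satisfies $U(\omega x)=U(x)$.}

\medskip

Green's formula on $B_R$ reads
\begin{equation}\label{green}
v(y)-v(0)=\frac 1{2\pi}\int_{B_R}\Big(\log\frac{|\eta|}{|y-\eta|}+\log\Big|1-\frac{y\bar\eta}{R^2}\Big|\Big)F(\eta)\,d\eta,
\end{equation}
and differentiation gives
\begin{equation}\label{green-d}
Dv(y)=-\frac 1{2\pi}\int_{B_R}\Big(\frac 1{y-\eta}+\frac{\bar \eta}{R^2-y\bar\eta}\Big)F(\eta)\,d\eta .
\end{equation}

\begin{lem}\label{lem-decay}
We have $F(y)\le C|y|^{2N}$ for $|y|\le 1/2$, and $F(y)\le C|y|^{-5}$ for $2\le |y|\le R$. Consequently
\begin{equation}\label{mom-bd}
\int_{B_R}\big(|y|^{-n}+|y|^2\big)F\,dy\le C .
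\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-decay}:}
By (A) only the range $|y|\ge 4$ needs a proof.

First, $|y|^2F(y)\le C$ for $|y|\ge 2$. For $|y|\le 4$ this follows from (A), and for $|y|\ge R/4$ from \eqref{as-2}. For $\rho\in[4,R/4]$ apply (B) to $v(\rho z)+2n\log\rho$ on $\{1/2<|z|<2\}$. This is allowed because $\int_{B_R\setminus B_2}F\to 0$.

Now let $|y|\ge 4$ in \eqref{green}. We have $v(0)\le C$, and the second logarithm is at most $\log 2$. For the first logarithm we split $B_R$ into three parts.
\begin{itemize}
\item On $B_2$, which carries mass $8\pi n+o(1)$, it is at most $\log(4/|y|)$.
\item On $B(y,|y|/2)$ we have $F\le C|y|^{-2}$, so this part contributes at most $C$.
\item Elsewhere it is at most $\log 3$.
\end{itemize}
Hence $v(y)\le C-(4n-o(1))\log|y|$, and $F(y)\le C|y|^{-2N-4+o(1)}\le C|y|^{-5}$. $\Box$

\section{An explicit family of non-simple blowup solutions}

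\noindent{\bf Proof of Theorem \ref{thm-ex}:}
Let $d=d_k\to 0^+$ and consider the polynomials
$$P(x)=d^{n+2}(1-bx)^n,\qquad S(x)=x^n-d^n(1-bx)^n .$$
They have no common zero, and $PS'-P'S=nd^{n+2}x^N(1-bx)^N$. With $W=|P|^2+|S|^2$ define
\begin{equation}\label{example}
\tilde u_k=\log\frac{8|PS'-P'S|^2}{W^2}=\log\frac{8n^2d^{2n+4}|x|^{2N}|1-bx|^{2N}}{W^2}.
\end{equation}
We have $\Delta\log W=4|PS'-P'S|^2/W^2$, and $1-bx\neq 0$ on $\bar B_\tau$. So $\tilde u_k$ solves \eqref{eq-t} with $\tilde h_k\equiv 1$.

\smallskip

\emph{The coefficient.} On compact subsets of $\mathbb C\setminus\{0\}$,
$$\log W=2n\log|x|+O(d^n),$$
and this holds with all derivatives. It gives \eqref{as-2}, and also
$$\int_{B_\tau}e^{\tilde u_k}=2\int_{\partial B_\tau}\partial_\nu\log W=8\pi n+o(1).$$
On $\partial B_\tau$ it gives $\tilde u_k=\mathrm{const}+2N\log|1-bx|+O(d^n)$, so \eqref{as-1} holds. The function $\log|1-bx|$ is harmonic on $\bar B_\tau$ and vanishes at $0$. Therefore
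\begin{equation}\label{ex-h}
\log h_k=\phi_k=2N\log|1-bx|+O(d^n)\quad\mbox{in}\quad C^3(\bar B_\tau),
\end{equation}
and $u_k=\log(8n^2d^{2n+4})-2\log W+O(d^n)$.

\smallskip

\emph{The peaks.} The zeros of $S$ are the points $dy_l$, where
$$y_l=\frac{\omega^l}{1+bd\omega^l},\qquad l=0,\dots,N.$$
For $|y|\le\tau/d$ we have $|P(dy)|\asymp d^{n+2}$ and $|S(dy)|\asymp d^n\prod_l|y-y_l|$. As the $y_l$ stay apart, $W(dy)\asymp d^{2n}\prod_l(d^4+|y-y_l|^2)$. Thus
\begin{equation}\label{ex-prof}
u_k(dy)+2n\log d=4\log d-2\sum_{l=0}^N\log\big(d^4+|y-y_l|^2\big)+O(1).
\end{equation}
It follows that \eqref{as-3} holds and that the peaks are $p_l^k=d(y_l+O(d^2))$. Hence
$$\delta_k/d\to 1,\qquad e_k\to(1,0),\qquad \mu_k=-4\log d+O(1).$$
The two limits in the theorem now follow from \eqref{ex-h}. On the other hand the bounds in (I) and (II) are $O(d)$, and so they tend to zero.

\smallskip

\emph{No global approximation.} We have
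$$|\omega y_0-y_1|=\frac{bd\,|\omega-1|}{|1+bd|\,|1+bd\omega|}\asymp d .$$
By \eqref{ex-prof}, $u_k(dy_0)-u_k(\omega dy_0)=-4\log d+O(1)\to\infty$. By (D), every global solution takes the same value at these two points. $\Box$

\begin{rem}
The oscillation on $\partial B_\tau$ is not the cause of the failure. By \eqref{ex-h}, the pair $(\tilde u_k-\phi_k,e^{\phi_k})$ also satisfies the hypotheses. It has constant boundary values and the same $u_k$ and $h_k$. Note also that $\nabla u_k(0)\to(4nb,0)$, in agreement with \eqref{first}.
\end{rem}

\section{Estimates of $\nabla \log h_k(0)$}

From now on $\Omega=B_{R/2}$, and integrals without a domain are taken over $\Omega$. Put
$$A_1=D\log h(0),\qquad A_2=\tfrac 12D(D\log h)(0),\qquad \kappa=\Delta\log h(0).$$
These numbers are bounded.

Let $y\in\Omega$ in \eqref{green-d}. We have
$$\frac{\bar\eta}{R^2-y\bar\eta}=\frac{\bar\eta}{R^2}+O(\delta^4|y||\eta|^2),$$
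and $F\le C\delta^5$ outside $\Omega$. Hence by \eqref{mom-bd} there is a constant $c=O(\delta^2)$ such that
\begin{equation}\label{Dv}
Dv(y)=-\frac 1{2\pi}\int\frac{F(\eta)}{y-\eta}\,d\eta+c+O\big(\delta^4(1+|y|)\big).
\end{equation}
Differentiating $F=|y|^{2N}h(\delta y)e^v$ and using Taylor's formula for $D\log h$, we get
\begin{equation}\label{DF}
DF=\Big(\frac{2N}{y}+\Phi(y)-\frac 1{2\pi}\int\frac{F(\eta)}{y-\eta}\,d\eta\Big)F\quad\mbox{in}\quad\Omega\setminus\{0\},
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(y)=a+\delta^2\Big(A_2y+\frac{\kappa}2\bar y\Big)+O\big(\delta^3(1+|y|^2)\big),\qquad a=\delta A_1+O(\delta^2).
\end{equation}
In particular $|\Phi|\le C\delta$ in $\Omega$.

Let $g$ be smooth on $\bar\Omega$, or let $g=y^{-j}$ with $0\le j\le N$. In the latter case $gF=y^{N-j}\bar y^Nh(\delta y)e^v$, so in both cases $gF\in C^1(\bar\Omega)$. Integrate $D(gF)$ over $\Omega$, insert \eqref{DF}, and symmetrize the double integral in $y$ and $\eta$. That integral converges absolutely because $gF$ and $F$ are bounded. The result is the Pohozaev identity
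\begin{equation}\label{poho}
\begin{aligned}
&\int\Big(Dg+\frac{2N}{y}g+\Phi g\Big)F\,dy-\frac 1{4\pi}\iint\frac{g(y)-g(\eta)}{y-\eta}F(y)F(\eta)\,dy\,d\eta\\
&\qquad=\int_{\partial\Omega}gF\bar\nu\,dS,
\end{aligned}
\end{equation}
where $\nu=y/|y|$. For $g=y,1,y^{-1},\dots,y^{-N}$ the right side is $O(\delta^3)$ by Lemma \ref{lem-decay}.

Define the moments
$$s_j=\int y^{-j}F\,dy\quad(-1\le j\le n),\qquad t_j=\int\bar y\,y^{-j}F\,dy\quad (0\le j\le N).$$
They are bounded by \eqref{mom-bd}. By (A), Lemma \ref{lem-decay} and $\omega^n=1$,
\begin{equation}\label{limits}
s_0\to 8\pi n,\qquad t_N\to 8\pi\sum_{l=0}^N\omega^{-nl}=8\pi n .
\end{equation}

\begin{lem}\label{lem-mom}
For $0\le j\le N$,
\begin{equation}\label{rec}
2(N-j)s_{j+1}+\frac 1{4\pi}\sum_{m=1}^js_ms_{j+1-m}+as_j+\delta^2\Big(A_2s_{j-1}+\frac\kappa2t_j\Big)=O(\delta^3).
\end{equation}
Moreover
\begin{equation}\label{mom}
s_0=8\pi n+O(\delta),\qquad s_1=-\frac{4\pi n}{N}\delta A_1+O(\delta^2),\qquad s_j=O(\delta^2)\quad(2\le j\le N).
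\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-mom}:}
For $g=y^{-j}$ we have $Dg=-2jy^{-j-1}$ and
$$\frac{g(y)-g(\eta)}{y-\eta}=-\sum_{m=1}^jy^{-m}\eta^{-(j+1-m)}.$$
So \eqref{rec} follows from \eqref{poho}, \eqref{Phi} and \eqref{mom-bd}.

For $g=y$, \eqref{poho} gives $2ns_0-s_0^2/(4\pi)=O(\delta)$. Since $s_0\to 8\pi n$, this is the estimate of $s_0$. For $j=0$, \eqref{rec} gives $2Ns_1+as_0=O(\delta^2)$, which is the estimate of $s_1$. Finally, if $1\le j\le N-1$ and $s_1,\dots,s_j$ are $O(\delta)$, then \eqref{rec} gives $s_{j+1}=O(\delta^2)$. The last estimate follows by induction. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm-1}:}
By \eqref{Dv} at $y=0$ and \eqref{mom},
$$\delta\,Du(0)=Dv(0)=\frac{s_1}{2\pi}+O(\delta^2)=-\frac{2n}{N}\,\delta\,D\log h(0)+O(\delta^2).$$
Dividing by $\delta$ gives \eqref{first}. $\Box$

\section{Location of the peaks and approximation by global solutions}

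Let $\epsilon=e^{-\mu/2}$ and $\sigma=\max_l|Q_l-\omega^l|$.

\begin{lem}\label{lem-prof}
Uniformly in $B_R$,
\begin{equation}\label{prof}
v(y)=2\log\epsilon-2\sum_{l=0}^N\log\big(\epsilon^2+|y-Q_l|^2\big)+O(1).
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-prof}:}
By (A) and \eqref{green-d}, $\nabla v$ is bounded on the connected set $\bar B_4\setminus\bigcup_l\mathcal B_l$. So $v=v(0)+O(1)$ there, and (C) applies in each $\mathcal B_l$. On $\partial\mathcal B_l$ it gives $v(0)=-v(Q_l)+O(1)$. Hence $v(0)=-\mu+O(1)$ and $v(Q_l)=\mu+O(1)$ for every $l$. With (C) this proves \eqref{prof} in $B_4$.

Let $|y|\ge 4$. By Lemma \ref{lem-decay}, each of the functions
$$\log|\eta|,\qquad \log\frac{|y-\eta|}{|y|},\qquad \log\Big|1-\frac{y\bar\eta}{R^2}\Big|$$
has a bounded integral over $B_R$ against $F(\eta)\,d\eta$. For the second, split the domain at $|\eta|=|y|/2$. For the third, split it at $|\eta|=R/2$ and use $|y-\eta|/R\le|1-y\bar\eta/R^2|\le 2$. So \eqref{green} gives
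$$v(y)=v(0)-\frac{\log|y|}{2\pi}\int_{B_R}F+O(1).$$
Since $\int_{B_R}F=8\pi n+O(\delta)$ by \eqref{mom} and Lemma \ref{lem-decay}, and $\delta\log R\to 0$, we obtain \eqref{prof}. $\Box$

\begin{lem}\label{lem-loc}
We have
\begin{equation}\label{loc}
\sigma\le C(\delta|A_1|+\delta^2+\epsilon),\qquad \delta|A_1|\le C(\sigma+\delta^2+\epsilon),
\end{equation}
and $t_N=8\pi n+O(\delta+\epsilon)$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-loc}:}
By \eqref{prof},
\begin{equation}\label{conc}
\int_{\mathcal B_l}|y-Q_l|F=O(\epsilon),\qquad \int_{\Omega\setminus\bigcup_l\mathcal B_l}\big(|y|^{-N}+|y|\big)F=O(\epsilon^2).
\end{equation}
Let $M_l=\int_{\mathcal B_l}F$. In \eqref{poho} take $g=(y-Q_l)\chi_l$, where $\chi_l$ is a fixed smooth function equal to $1$ on $\mathcal B_l$ and supported in $B(\omega^l,2r)$. The boundary term vanishes, and by \eqref{conc} the first integral is $2M_l+O(\epsilon)$.

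The kernel of the double integral is bounded and symmetric. It equals $1$ on $\mathcal B_l\times\mathcal B_l$. For $m,m'\neq l$ it is $O(|y-Q_l|)$ on $\mathcal B_l\times\mathcal B_m$ and zero on $\mathcal B_m\times\mathcal B_{m'}$. Thus $2M_l-M_l^2/(4\pi)=O(\epsilon)$. As $M_l\to 8\pi$, we get $M_l=8\pi+O(\epsilon)$. With \eqref{conc} this gives
\begin{equation}\label{power}
s_j=8\pi\sum_{l=0}^NQ_l^{-j}+O(\epsilon)\quad(1\le j\le N),\qquad t_N=8\pi\sum_{l=0}^N\bar Q_lQ_l^{-N}+O(\epsilon).
\end{equation}
In particular $s_1=O(\sigma+\epsilon)$, and the second inequality in \eqref{loc} follows from \eqref{mom}.

Let $E=\delta|A_1|+\delta^2+\epsilon$. By \eqref{mom} and \eqref{power}, the first $N$ power sums of the $n$ numbers $Q_l^{-1}$ are $O(E)$. By Newton's identities, so are their first $N$ elementary symmetric functions. Hence there is a constant $c'$ such that
$$\prod_{l=0}^N(z-Q_l^{-1})=z^n-c'+O(E)\qquad\mbox{for }|z|\le 2.$$
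Taking $z=Q_0^{-1}=1$ and then $z=Q_l^{-1}$, we find $Q_l^{-n}=1+O(E)$. Since $Q_l\to\omega^l$, it follows that $\sigma=O(E)$. The estimate of $t_N$ now follows from \eqref{power}. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm-3}:}
The assumption is $\delta^2=O(\epsilon)$. By \eqref{loc}, the condition $\delta|A_1|=O(\epsilon)$ is then equivalent to $\sigma=O(\epsilon)$.

Suppose that $\sigma=O(\epsilon)$. Then $\prod_l(\epsilon^2+|y-Q_l|^2)\asymp\epsilon^2+|y^n-1|^2$. So \eqref{prof} says that $v=V+O(1)$ in $B_R$, where
$$V(y)=\log\frac{8n^2\epsilon^2}{(\epsilon^2+|y^n-1|^2)^2}.$$
The global solution $U_k(x)=V(x/\delta)-2n\log\delta$ has the required property.

Conversely, suppose that $|u_k-U_k|\le C$ in $B_\tau$. Since $U_k(\omega x)=U_k(x)$, we have $v(\omega^l)\ge v(1)-2C=\mu-2C$ for every $l$. By \eqref{prof} this forces $|\omega^l-Q_l|=O(\epsilon)$. $\Box$

\section{Estimates of second order derivatives}

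\noindent{\bf Proof of Theorem \ref{thm-2}:}
Take $j=N$ in \eqref{rec}. The coefficient of $s_{N+1}$ vanishes, and we are left with
\begin{equation}\label{last}
\frac 1{4\pi}\sum_{m=1}^Ns_ms_{N+1-m}+as_N+\delta^2\Big(A_2s_{N-1}+\frac\kappa2t_N\Big)=O(\delta^3).
\end{equation}

Let $N\ge 2$. In each product $s_ms_{N+1-m}$ both indices lie in $[1,N]$, and one of them is at least $2$. By \eqref{mom} these products are $O(\delta^3)$, and so are $as_N$ and $\delta^2A_2s_{N-1}$. Therefore $\kappa t_N=O(\delta)$. By \eqref{limits}, $\kappa=O(\delta)$.

Let $N=1$. By \eqref{Phi}, \eqref{mom} and Lemma \ref{lem-loc},
\begin{gather*}
a=\delta A_1+O(\delta^2),\qquad s_1=-8\pi\delta A_1+O(\delta^2),\\
s_0=16\pi+O(\delta),\qquad t_1=16\pi+O(\delta+\epsilon).
\end{gather*}
Substituting in \eqref{last} and dividing by $8\pi\delta^2$ gives
$$A_1^2+2A_2+\kappa=O(\delta+\epsilon).$$
With $L=\log h$ we have, at the origin,
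$$A_1=\partial_1L-i\partial_2L,\qquad 2A_2+\kappa=2\partial_{11}L-2i\partial_{12}L .$$
After the rotation made in section two, $e_k=(1,0)$. So the real and imaginary parts of the last estimate are the two estimates of the theorem. $\Box$

\end{document}
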